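\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathcal B}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\barh}{{\overline{h}}}
\newcommand{\underh}{{\underline{h}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Ratio ergodic theorems: Kingman and Hopf from two maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subadditive sequence can be maximized over the initial segments of a finite
orbit, or over its final segments. Each maximum satisfies a one-line
inequality. Integrating these two inequalities gives a short, self-contained
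proof of the ratio version of Kingman's theorem, in the full generality
obtained by Rugh and Thomine. No decomposition of orbits and no additive
ergodic theorem is needed. The theorems of Hopf and Birkhoff are special cases.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Hopf's ratio theorem~\cite{Hopf} extends the ergodic theorem of
Birkhoff~\cite{Birkhoff} to infinite measures, and Kingman's
theorem~\cite{Kingman} extends it to subadditive sequences. The two extensions
were combined by Akcoglu and Sucheston~\cite{AS}; other subadditive theorems on
$\sigma$-finite spaces are due to Silva and Thieullen~\cite{ST} and to
Sato~\cite{Sato}. We are concerned with the version of Rugh and
Thomine~\cite{RT}, in which the only integrability required of the sequence is
that of the positive part of its first term.

\smallskip

The short proofs of Katznelson and Weiss~\cite{KW}, Steele~\cite{Steele}, and
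Rugh and Thomine have two ingredients in common. Orbits are cut into good and
bad intervals by a stopping rule, and the additive ergodic theorem is invoked
for an auxiliary function. Avila and Bochi~\cite{AB}, who work on a probability
space, do not assume the additive theorem. They still cut orbits into
intervals. They then apply the resulting estimate a second time, to Birkhoff
sums for a power $T^k$ of the transformation, and use a Borel--Cantelli argument
to control the times which are not multiples of $k$. Other proofs pass through
subadditive maximal inequalities~\cite{Derriennic,Neveu,ST}, which can be
derived from Riesz's lemma on leaders~\cite{Karlsson} or from Rokhlin
towers~\cite{Bochi}.

\smallskip

The proof given here dispenses with both ingredients. For a subadditive
sequence $(b_n)$, with $b_0:=0$, we consider
\begin{equation}\label{eq:maxima}
 M_n:=\max_{0\leq k\leq n} b_k
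 \qquad\text{and}\qquad
 R_n:=\max_{0\leq k\leq n} b_{n-k}\circ T^k .
\end{equation}
One use of subadditivity bounds $M_n-M_n\circ T^k$, and another bounds
$R_n-R_{n-1}\circ T$. After integration, the first bound controls the upper
limit in the theorem and the second controls the lower limit. There are no
stopping times, no blocks of length $k$ and no leftover pieces of orbit to
estimate, and the additive case is never treated separately. The only outside
tool is the monotone convergence theorem. The treatment of $M_n$ adapts an idea
of Garsia~\cite{Garsia}; Remark~\ref{rem:credit} describes the antecedents of
both bounds.

\begin{definition}
Let $T$ be a measure-preserving map, not necessarily invertible, of a
$\sigma$-finite measure space $(X,\calB,\mu)$. We call $T$ \emph{conservative}
if each $W\in\calB$ of positive measure satisfies $\mu(W\cap T^{-n}W)>0$ for
some $n\geq1$. A measurable function $f$ is \emph{invariant} if $f\circ T=f$
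almost everywhere, and a set is invariant if its indicator function is.
Measurable functions $a_n:X\to[-\infty,+\infty]$, $n\geq1$, form a
\emph{subadditive} sequence if, almost everywhere,
\[
 a_{n+m}\leq a_n+a_m\circ T^n \qquad (n,m\geq1).
\]
\end{definition}

From now on, relations between functions are understood almost everywhere. We
put $f^{\pm}:=\max(\pm f,0)$ and $S_nf:=f+f\circ T+\dots+f\circ T^{n-1}$.
The additive statement is the following.

\begin{theorem}[Hopf]\label{thm:Hopf}
Suppose that $T$ is conservative, that $f,g\in\Lbb^1(X,\mu)$ and that $g>0$.
Then $S_nf/S_ng$ converges almost everywhere to a finite invariant function
$h$, and $\int_A hg\dd\mu=\int_A f\dd\mu$ for each invariant set $A$.
\end{theorem}

It is contained in the main theorem, which is \cite[Theorem~1.3]{RT}.

\begin{theorem}[Ratio version of Kingman's theorem]\label{thm:Kingman}
Suppose that $T$ is conservative, that $(a_n)_{n\geq1}$ is subadditive, that
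$a_1^+,g\in\Lbb^1(X,\mu)$ and that $g>0$. Then $a_n/S_ng$ converges almost
everywhere to an invariant function $h$ with values in $[-\infty,+\infty)$.
The function $h^+g$ is integrable, and each invariant set $A$ satisfies
\[
 \int_A hg\dd\mu
 =\lim_{n\to\infty}\frac1n\int_A a_n\dd\mu
 =\inf_{n\geq1}\frac1n\int_A a_n\dd\mu\in[-\infty,+\infty).
\]
\end{theorem}

Under these hypotheses $a_n\leq S_n(a_1^+)$, by induction. Hence $a_n<+\infty$,
and the integrals of $a_n$ are well defined in $[-\infty,+\infty)$. The value
$-\infty$ is allowed throughout, both for $a_n$ and for its integrals.

\smallskip

Section~\ref{sec:lemmas} contains a standard fact on conservativity and the two
estimates on the maxima~\eqref{eq:maxima}. Theorem~\ref{thm:Kingman} is proved
in Section~\ref{sec:Kingman}, and specialized to additive sequences in
Section~\ref{sec:Hopf}.

\section{Main lemmas}\label{sec:lemmas}

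Conservativity enters only through the following classical lemma.

\begin{lemma}\label{lem:cons}
Suppose that $T$ is conservative. Then every measurable
$f:X\to[-\infty,+\infty]$ with $f\leq f\circ T$ is invariant. Moreover,
$S_ng\to+\infty$ for every measurable $g>0$.
\end{lemma}

\begin{proof}
For a rational $r$, let $W:=\{f<r<f\circ T\}$. For almost every $x\in W$ and
all $n\geq1$ we have $f(T^nx)\geq f(Tx)>r$, so that $T^nx\notin W$. Thus
$\mu(W)=0$. The union of these sets over $r$ is $\{f<f\circ T\}$, which proves
the first claim.

The function $G:=\sum_{n\geq0}g\circ T^n$ satisfies $G=g+G\circ T$. The first
claim, applied to $-G$, gives $G=G\circ T$. So $G=g+G$, which forces
$G=+\infty$.
\end{proof}

In the next two lemmas, $(b_n)_{n\geq1}$ is a subadditive sequence with
$b_1^+\in\Lbb^1(X,\mu)$, and $A$ is an invariant set. We set $b_0:=0$ and define
$M_n$ and $R_n$ by~\eqref{eq:maxima}. Both lie between $0$ and $S_n(b_1^+)$, so
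both are integrable. We shall use that
$\int_A F\circ T\dd\mu=\int_A F\dd\mu$ for every integrable $F$.

\begin{lemma}[Initial segments]\label{lem:initial}
If $\sup_n b_n=+\infty$ on $A$, then $\int_A b_k\dd\mu\geq0$ for every
$k\geq1$.
\end{lemma}

\begin{proof}
Fix $k$ and let $n\geq k$. We have $b_j\leq M_k$ for $0\leq j\leq k$, and
$b_j\leq b_k+b_{j-k}\circ T^k\leq b_k+M_n\circ T^k$ for $k<j\leq n$. Therefore
\begin{equation}\label{eq:initial}
 M_n-M_n\circ T^k\leq\max\bigl(M_k-M_n\circ T^k,\ b_k\bigr).
\end{equation}
The left side has integral zero over $A$. The right side is at most $M_k$, and
on $A$ it decreases to $b_k$ as $n\to\infty$, because $M_n\circ T^k$ increases
to $+\infty$ there. Monotone convergence gives the result.
\end{proof}

\begin{lemma}[Final segments]\label{lem:final}
If $\inf_{n\geq1} b_n\leq0$ on $A$, then
$\limsup_{n\to\infty}\frac1n\int_A b_n\dd\mu\leq0$.
\end{lemma}

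\begin{proof}
For $1\leq k\leq n$ we have
$b_n\leq b_k+b_{n-k}\circ T^k\leq b_k+R_{n-1}\circ T$. Since
$R_n=\max(b_n,R_{n-1}\circ T)$, it follows that
\begin{equation}\label{eq:final}
 R_n-R_{n-1}\circ T=(b_n-R_{n-1}\circ T)^+
 \leq\min_{1\leq k\leq n}b_k^+=:u_n .
\end{equation}
Integrate over $A$ and sum. As $R_0=0$, we obtain
\[
 \int_A b_n\dd\mu\leq\int_A R_n\dd\mu\leq\sum_{j=1}^n\int_A u_j\dd\mu .
\]
On $A$ the integrable functions $u_j$ decrease to $0$. Hence
$\int_A u_j\dd\mu\to0$, and the sum is $o(n)$.
\end{proof}

\begin{remark}\label{rem:credit}
For Birkhoff sums and $k=1$, the proof of Lemma~\ref{lem:initial} is Garsia's
argument~\cite{Garsia}, in the form used to prove Birkhoff's theorem
in~\cite[Section~4.1]{KH}. Running it on the subadditive sequence itself, with
a shift of $k$ steps, is what replaces the appeal to an additive theorem.

The statement of Lemma~\ref{lem:final} is known in substance. It is what the
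decomposition of orbits provides in~\cite{KW,AB} and~\cite[Lemma~2.3]{RT}, and
it is closely related to the subadditive maximal theorem of~\cite{ST,Bochi}.
The idea of comparing $b_n$ with all the $b_{n-k}\circ T^k$ comes from the
arguments based on Riesz's lemma, see~\cite{KM,Karlsson}. Here the
recursion~\eqref{eq:final} takes the place of the combinatorial part of these
proofs.
\end{remark}

\section{Proof of the ratio version of Kingman's theorem}\label{sec:Kingman}

It remains to apply the two estimates to $a_n-\varphi S_ng$, with $\varphi$
just below the upper limit of the ratios, and then just above their lower
limit.

\begin{proof}[Proof of Theorem~\ref{thm:Kingman}]
Let $\underh$ and $\barh$ be the lower and upper limits of $a_n/S_ng$, with
values in $[-\infty,+\infty]$. By Lemma~\ref{lem:cons}, $S_ng\to+\infty$. Since
$a_1^+$ and $g$ are finite, the inequality
\[
 \frac{a_{n+1}}{S_{n+1}g}\leq\frac{a_1^++a_n\circ T}{g+(S_ng)\circ T}
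\]
gives $\underh\leq\underh\circ T$ and $\barh\leq\barh\circ T$. By the same
lemma, $\underh$ and $\barh$ are invariant.

Let $A$ be an invariant set, and let $\varphi$ be an invariant function with
$\varphi g\in\Lbb^1(X,\mu)$. The sequence
\[
 b_n:=a_n-S_n(\varphi g)=\Bigl(\frac{a_n}{S_ng}-\varphi\Bigr)S_ng
\]
is subadditive, $b_1^+$ is integrable, and
$\frac1n\int_A b_n\dd\mu=\frac1n\int_A a_n\dd\mu-\int_A\varphi g\dd\mu$.
We have $\sup_n b_n=+\infty$ where $\varphi<\barh$, and $\inf_n b_n<0$ where
$\varphi>\underh$. Lemmas~\ref{lem:initial} and~\ref{lem:final} thus read:
\begin{align}
 \varphi<\barh\ \text{ on }A
 &\quad\Longrightarrow\quad
 \int_A\varphi g\dd\mu\leq\inf_{n\geq1}\frac1n\int_A a_n\dd\mu,
 \label{eq:below}\\
 \varphi>\underh\ \text{ on }A
 &\quad\Longrightarrow\quad
 \int_A\varphi g\dd\mu\geq\limsup_{n\to\infty}\frac1n\int_A a_n\dd\mu.
 \label{eq:above}
\end{align}
We claim that, for every invariant set $A$,
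\begin{equation}\label{eq:chain}
 \int_A\barh g\dd\mu
 \leq\inf_{n\geq1}\frac1n\int_A a_n\dd\mu
 \leq\limsup_{n\to\infty}\frac1n\int_A a_n\dd\mu
 \leq\int_A\underh g\dd\mu .
\end{equation}

If $\barh^-g$ is integrable on $A$, use~\eqref{eq:below} with
$\varphi=\min(\barh,m)-1/m$ on $A$ and $\varphi=0$ elsewhere, where $m\geq1$ is
an integer. Monotone convergence as $m\to\infty$ gives the first inequality
of~\eqref{eq:chain}. This applies in particular to the set $\{\barh\geq0\}$, so
\[
 \int_X\barh^+g\dd\mu\leq\int_X a_1^+\dd\mu<+\infty .
\]
Consequently $\underh\leq\barh<+\infty$, and the outer integrals
in~\eqref{eq:chain} are always defined in $[-\infty,+\infty)$. If $\barh^-g$ is
not integrable on $A$, the first inequality holds because its left side is
$-\infty$.

For the last inequality, take $\varphi=\max(\underh,-m)+1/m$. Then
$\varphi>\underh$, and $\varphi g$ is integrable since
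$|\varphi|\leq\barh^++m+1$. Apply~\eqref{eq:above} and let $m\to\infty$, again
by monotone convergence. The middle inequality is trivial, so the claim is
proved.

As $\underh\leq\barh$, the four terms of~\eqref{eq:chain} are equal. In
particular, $\frac1n\int_A a_n\dd\mu$ converges to its infimum, which is
$\int_A\barh g\dd\mu$. For $A=\{\barh\geq-m\}$ the common value is finite, so
$\int_A(\barh-\underh)g\dd\mu=0$, and $\underh=\barh$ on this set. Outside the
union of these sets, $\underh=\barh=-\infty$. Hence $h:=\barh=\underh$ has all
the stated properties.
\end{proof}

\section{Hopf and Birkhoff as special cases}\label{sec:Hopf}

\begin{proof}[Proof of Theorem~\ref{thm:Hopf}]
Take $a_n=S_nf$ in Theorem~\ref{thm:Kingman}. For an invariant set $A$, the
quantity $\frac1n\int_A a_n\dd\mu$ equals $\int_A f\dd\mu$ for every $n$, so
$\int_A hg\dd\mu=\int_A f\dd\mu$. The choice $A=X$ shows that $hg$ is
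integrable, and therefore that $h$ is finite.
\end{proof}

When $\mu$ is a probability measure, we recover the two classical theorems.

\begin{corollary}[Kingman, Birkhoff]
Suppose that $\mu(X)=1$. If $(a_n)$ is subadditive and $a_1^+$ is integrable,
then $a_n/n$ converges almost everywhere to an invariant function
$h<+\infty$, and
\[
 \int_A h\dd\mu=\lim_{n\to\infty}\frac1n\int_A a_n\dd\mu
 =\inf_{n\geq1}\frac1n\int_A a_n\dd\mu
\]
for each invariant set $A$. If $a_n=S_nf$ with $f$ integrable, then $h$ is the
conditional expectation of $f$ given the invariant sets.
\end{corollary}

\begin{proof}
If $\mu(W\cap T^{-n}W)=0$ for all $n\geq1$, then the sets $T^{-n}W$ are pairwise
disjoint up to null sets and have the same measure, so $\mu(W)=0$. Thus $T$ is
conservative (this is Poincar\'e's argument), and
Theorems~\ref{thm:Kingman} and~\ref{thm:Hopf} apply with $g=1$.
\end{proof}

\end{document}
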